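\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\bbS{{\mathbb S}}
\def\bbI{{\mathbb I}}
\def\rd{{\mathrm d}}
\def\re{{\mathrm e}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HF}{{\rm HF}}
\newcommand{\nospin}{\text{\textnormal{no-spin}}}

\title[Uniqueness and paramagnetism in the HF gas]{Uniqueness and paramagnetism in the translation-invariant Hartree-Fock gas:\\ a proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gontier and Lewin have shown that the translation-invariant Hartree-Fock gas has a single, paramagnetic, equilibrium state when the temperature or the density is large. We give a short and elementary proof of this result, including the non-degeneracy and analyticity of the state. It rests on one observation: dilating a solution of the self-consistent equation, and adding a suitable constant, produces a strict supersolution. The same argument handles high temperature and high density, short and long range potentials, and the models with and without spin. It also reaches all positive temperatures at high density, as conjectured by these authors.
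\end{abstract}

\maketitle

This article is about the equilibrium states of an infinite Fermi gas in the Hartree-Fock (HF) approximation, among translation-invariant states, at density $\rho>0$ and temperature $T>0$. The exchange energy tends to align the spins, whereas the kinetic energy and the entropy resist this. For the electron gas at $T=0$, the competition leads to a ferromagnet at low density and to a paramagnet at high density~\cite{GiuVig-05,GonLew-19}. That case reduces to an explicit function of one variable, and we do not come back to it.

At $T>0$ there is no formula for the minimisers. The main result of Gontier and Lewin~\cite[Theorems~9 and~10]{GonLew-19} is that, for large $T$ or large $\rho$, the model without spin has a unique critical point, which is non-degenerate, and the model with spin is paramagnetic. For the first statement they construct a minimal and a maximal solution and continue them along branches through the phase diagram. This requires estimates on the linearised operator near the Fermi sphere, with a separate treatment of the Coulomb singularity. For the second they combine a reduction to diagonal states, a relative entropy inequality from~\cite{HaiLewSei-08}, and a bound on the first eigenvalue of $|\Delta+1|-\varepsilon|x|^{-s}$ obtained by the method of their work with Hainzl~\cite{GonHaiLew-19}. Exponentially small temperatures have to be excluded for the model with spin, and also without spin in the Coulomb case. They conjectured that this restriction is unnecessary~\cite[Remark~12]{GonLew-19}. We know of no other proof of these theorems.

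Here we deduce both theorems, and this conjecture, from a single scaling inequality (Lemma~\ref{lem:dilation}). The reason it works is the following. Dilating a state in momentum space by a factor $\lambda>1$ multiplies the exchange potential by at most $\lambda^d$, simply because the interaction is radial non-increasing, and it multiplies the kinetic energy by $\lambda^2$. When the exchange potential is small compared with the Fermi energy or with the temperature, the second effect wins. This yields a comparison principle, which applies directly to the extreme eigenvalues of a matrix-valued solution. No estimate near the Fermi sphere, no spectral theory and no continuation of branches are needed.

We keep from~\cite{GonLew-19} the formulation as a fixed point problem for an order-preserving map, the iteration of this map starting from zero, and the idea of bounding the exchange potential and the chemical potential in terms of $\rho$. All that we need of this is proved below. To derive a comparison principle from a continuous family of supersolutions is classical: this is the sweeping principle of McNabb and Serrin~\cite{McNabb-61,Sattinger-73}, a relative of the sliding method~\cite{BerNir-91} and of Krasnosel'skii's uniqueness argument for concave operators~\cite{Krasnoselskii-64}. Our contribution is the choice of the family.

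\section{Translation-invariant Hartree-Fock model}

\subsection{States and interaction}

We treat together the no-spin model ($q=1$) and the model with spin ($q=2$). A \emph{state} is a measurable function $\gamma$ from $\R^d$ to the hermitian $q\times q$ matrices, with $0\le\gamma(k)\le1$ and with finite density
$$\rho_\gamma:=\frac1{(2\pi)^d}\int_{\R^d}\tr\gamma(k)\,\rd k.$$
Scalars are identified with multiples of the identity, and we write $g$ in place of $\gamma$ when $q=1$.

Throughout the paper, the interaction $w$ (in Fourier space) is a \emph{radial non-increasing} function such that
\begin{equation}\label{eq:w}
\boxed{0\le w(k)\le\frac{\kappa_1}{|k|^{d-s_1}}+\frac{\kappa_2}{|k|^{d-s_2}},\qquad 0<s_1\le s_2<\min(2,d),}
\end{equation}
with $\kappa_1,\kappa_2\ge0$. The Coulomb potential corresponds to $s_1=s_2=1$. Cutting at $|k|=1$ shows that $w\in L^{p_1}+L^{p_2}$ for some $1<p_1,p_2<\infty$. Hence, for $u\in L^1\cap L^\infty$, the convolution $w*u$ belongs to the space $C_0$ of continuous functions vanishing at infinity. Cutting at any radius $R>0$ gives
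\begin{equation}\label{eq:split}
\|w*u\|_{\infty}\le\|u\|_{\infty}\int_{|k|<R}w(k)\,\rd k+w(R)\,\|u\|_{1}.
\end{equation}
With $u=\tr\gamma$ and $R=\rho^{1/d}$, we find that every state of density at most $2\rho$ satisfies
\begin{equation}\label{eq:M}
0\le w*\gamma\le M(\rho):=2\sum_{i=1}^2\kappa_i\left(\frac{|\bbS^{d-1}|}{s_i}+(2\pi)^d\right)\rho^{s_i/d}.
\end{equation}

\subsection{Free energy and critical points}

With $S(t):=-t\log t-(1-t)\log(1-t)$, the free energy per unit volume is
$$\cE^\HF(\gamma,T):=\frac1{(2\pi)^d}\int_{\R^d}\tr\left(\frac{k^2}2\gamma-\frac12\gamma\,(w*\gamma)-TS(\gamma)\right)\rd k.$$
Its infimum over the states of density $\rho$ is called $E^\HF_\nospin(\rho,T)$ for $q=1$ and $E^\HF(\rho,T)$ for $q=2$. As in~\cite{GonLew-19}, a \emph{critical point} is a state solving the Euler-Lagrange equation
\begin{equation}\label{eq:EL}
\boxed{\gamma(k)=f\left(\frac{k^2}2-\mu-w*\gamma(k)\right),\qquad f(x):=\frac1{1+\re^{x/T}},}
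\end{equation}
for some chemical potential $\mu\in\R$. No symmetry is assumed on $\gamma$.

\begin{lemma}[Existence of minimisers]\label{lem:existence}
For $q\in\{1,2\}$ and $\rho,T>0$, the free energy has a minimiser among the states of density $\rho$, and every minimiser is a critical point.
\end{lemma}

This is a routine application of the direct method, written out in Appendix~\ref{app:existence}.

\section{Main results on uniqueness and paramagnetism}

We begin with the no-spin model.

\begin{theorem}[Uniqueness without spin]\label{thm:nospin}
Let $w$ be radial non-increasing and satisfy~\eqref{eq:w}. There are constants $C,\rho_C>0$ such that the following holds for $q=1$ and all $(\rho,T)$ in
\begin{equation}\label{eq:Omega}
\Omega:=\left\{(\rho,T)\in(0,\infty)^2\ :\ T>C\rho^{s_1/d}\quad\text{or}\quad\rho>\rho_C\right\}.
\end{equation}
\begin{itemize}
\item[(i)] There is exactly one critical point $g_{\rho,T}$ of density $\rho$, with exactly one chemical potential $\mu(\rho,T)$. It is the only minimiser for $E^\HF_\nospin(\rho,T)$.
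\item[(ii)] The function $g_{\rho,T}$ is positive, radial and strictly decreasing.
\item[(iii)] The linearised operator
$$\cL_{\rho,T}\,u:=\frac{T}{g_{\rho,T}(1-g_{\rho,T})}\,u-w*u$$
is bounded from below by a positive constant on $L^2(\R^d)$.
\item[(iv)] Both $g_{\rho,T}\in L^1(\R^d)\cap L^\infty(\R^d)$ and $\mu(\rho,T)$ are real-analytic functions of $(\rho,T)\in\Omega$, and
$$\frac{\partial}{\partial\rho}E^\HF_\nospin(\rho,T)=\mu(\rho,T),\qquad\frac{\partial}{\partial\rho}\mu(\rho,T)>0.$$
Thus $\mu$ is strictly increasing and $E^\HF_\nospin$ is strictly convex along every segment $[\rho_1,\rho_2]\times\{T\}\subset\Omega$.
\end{itemize}
\end{theorem}

The same region works with spin, in terms of the density per spin component.

\begin{theorem}[Uniqueness and paramagnetism with spin]\label{thm:spin}
Let $w$ and $\Omega$ be as in Theorem~\ref{thm:nospin}, and let $q=2$. If $(\rho/2,T)\in\Omega$, then the paramagnetic state
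$$\gamma_{\rm para}(k)=g_{\rho/2,T}(k)\,\bbI_2$$
is the only critical point of density $\rho$, and the only minimiser for $E^\HF(\rho,T)$.
\end{theorem}

\begin{remark}[Comparison with the original statements]
Theorems~9 and~10 of~\cite{GonLew-19} concern the cases $1<s_1\le s_2<2$ and $w=\kappa|k|^{1-d}$ with $d\ge2$. Both fall under~\eqref{eq:w}. (The first is empty for $d=1$, since the upper bound on the positive non-increasing function $w$ then vanishes at the origin.) The regions in these theorems are either~\eqref{eq:Omega} itself, or are defined by an inequality, strict or not, of the form
$$T\ge C'\rho^{s_1/d}\re^{-\alpha\rho^{b}},\qquad b\in\left\{\tfrac1d,\tfrac1{2d}\right\},$$
for some $C',\alpha>0$. Take any $\alpha>0$ and $C'=2C\re^{\alpha(2\rho_C)^b}$. This inequality then implies that $\rho>2\rho_C$ or $T>C\rho^{s_1/d}$, so that $(\rho,T)$ and $(\rho/2,T)$ are both in $\Omega$. Theorems~\ref{thm:nospin} and~\ref{thm:spin} therefore contain the two results, in the stronger form conjectured in~\cite[Remark~12]{GonLew-19}.
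\end{remark}

\section{The dilation argument: proof of Theorems~\ref{thm:nospin} and~\ref{thm:spin}}

For $\mu\in\R$, $T>0$ and a real function $V\in L^\infty(\R^d)$, we set
$$G_\mu(V):=f\left(\frac{k^2}2-\mu-V\right),\qquad\cV_\mu(V):=w*G_\mu(V),\qquad\Lambda:=\max(T,\mu).$$
Since $f$ is decreasing, $G_\mu(V)$ and $\cV_\mu(V)$ increase with $V$ and with $\mu$. For $q=1$, Equation~\eqref{eq:EL} amounts to $V=\cV_\mu(V)$ with $g=G_\mu(V)$. We call $V$ a \emph{subsolution} if $V\le\cV_\mu(V)$ and a \emph{supersolution} if $V\ge\cV_\mu(V)$.

We first check that, in $\Omega$, the exchange potential is at most $\Lambda/(d+2)$. We then prove a comparison principle for potentials of this size, and uniqueness follows. The last two subsections deal with non-degeneracy and analyticity.

\subsection{Choice of the region $\Omega$}

\begin{lemma}[The exchange potential is small in $\Omega$]\label{lem:Omega}
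There are $C,\rho_C>0$ such that, for $(\rho,T)\in\Omega$ and $q\in\{1,2\}$, the chemical potential $\mu$ of any critical point of density $q\rho$ satisfies
$$(d+2)M(\rho)\le\max(T,\mu).$$
\end{lemma}

\begin{proof}
Let $\rho,T>0$, and suppose that a critical point $\gamma$ of density $q\rho$ has $\max(T,\mu)<K:=(d+2)M(\rho)$. Then $\mu+w*\gamma\le2K$ by~\eqref{eq:M}, and $f(x)\le\min(1,\re^{-x/T})\le\re^{-x/K}$ for all $x\in\R$. Hence $\gamma(k)\le\re^{2-k^2/(2K)}$ and, after integration,
$$\rho\le\re^2\left(\frac{(d+2)M(\rho)}{2\pi}\right)^{d/2}.$$
The right side is $O(\rho^{s_2/2})$ at infinity and $s_2<2$, so this forces $\rho\le\rho_C$ for some $\rho_C$ depending only on $d$ and on the constants in~\eqref{eq:w}. On $(0,\rho_C]$ we have $(d+2)M(\rho)\le C\rho^{s_1/d}$ for some $C$, whence $T<C\rho^{s_1/d}$. With these two constants, $(\rho,T)\notin\Omega$.
\end{proof}

\subsection{Dilations and the comparison principle}

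For $\tau\ge0$ we introduce
\begin{equation}\label{eq:Vtau}
\boxed{V_\tau(k):=V(\re^{-\tau}k)+2\Lambda\tau}
\end{equation}
and we let $\tau_0:=1/(2d+4)$. Since $\re^x-1\le3x/2$ on $[0,1/2]$, we have
\begin{equation}\label{eq:exp}
\re^{(d+2)\tau}-1\le\tfrac32(d+2)\tau\qquad\text{for }0\le\tau\le\tau_0.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}[Dilations give strict supersolutions]\label{lem:dilation}
Let $V$ be a supersolution with $0\le V\le\Lambda/(d+2)$. Then, for $0\le\tau\le\tau_0$,
\begin{equation}\label{eq:dil_G}
G_\mu(V_\tau)(\re^\tau k)\le\re^{2\tau}G_\mu(V)(k)
\end{equation}
and
\begin{equation}\label{eq:dil_V}
\cV_\mu(V_\tau)\le V_\tau-\frac{\Lambda\tau}2.
\end{equation}
\end{lemma}

\begin{proof}
Let $t:=\re^{2\tau}\ge1$. For every $x\in\R$ we have
\begin{equation}\label{eq:f}
f(x-T\log t)\le tf(x)\qquad\text{and}\qquad f(tx)\le tf(x).
\end{equation}
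Indeed, $f(x-T\log t)=t/(t+\re^{x/T})$. The second inequality is clear for $x\ge0$, and for $x\le0$ it holds because $f$ is concave and positive on $(-\infty,0]$.

Now put $x:=k^2/2-\mu-V(k)$. The right side of~\eqref{eq:dil_G} is $tf(x)$, and the left side is $f(y)$ with
$$y=t\,\frac{k^2}2-\mu-V(k)-\Lambda\log t.$$
If $\Lambda=T$, then $y\ge x-T\log t$. If $\Lambda=\mu$, then $\mu>0$, and $y\ge tx$ because $1+\log t\le t$ and $V\ge0$. In both cases~\eqref{eq:f} gives~\eqref{eq:dil_G}.

Next we change variables in the convolution and use~\eqref{eq:dil_G} together with $w(\re^\tau\cdot)\le w$:
\begin{align*}
\cV_\mu(V_\tau)(\re^\tau k)&=\re^{d\tau}\int_{\R^d}w\big(\re^\tau(k-p)\big)\,G_\mu(V_\tau)(\re^\tau p)\,\rd p\\
&\le\re^{(d+2)\tau}\,\cV_\mu(V)(k)\le\re^{(d+2)\tau}V(k)\le V(k)+\tfrac32\Lambda\tau.
\end{align*}
The last step uses~\eqref{eq:exp} and the bound on $V$. Since $V_\tau(\re^\tau k)=V(k)+2\Lambda\tau$, this is~\eqref{eq:dil_V}.
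\end{proof}

\begin{proposition}[Comparison principle]\label{prop:comparison}
Let $U,V\in C_0$ take their values in $[0,\Lambda/(d+2)]$. If $U\le\cV_\mu(U)$ and $V\ge\cV_\mu(V)$, then $U\le V$.
\end{proposition}

\begin{proof}
The function $\delta(\tau):=\sup_{\R^d}(U-V_\tau)$ is continuous, because $V\in C_0$. It satisfies $\delta(\tau_0)\le0$, because $V_{\tau_0}\ge\Lambda/(d+2)$. If $\delta(0)$ were positive, there would be some $\tau\in(0,\tau_0]$ with $\delta(\tau)=0$. Then $U\le V_\tau$ and, by~\eqref{eq:dil_V},
$$U\le\cV_\mu(U)\le\cV_\mu(V_\tau)\le V_\tau-\frac{\Lambda\tau}2,$$
which contradicts $\delta(\tau)=0$.
\end{proof}

\subsection{Uniqueness, paramagnetism and radial symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:nospin}\,(i) and of Theorem~\ref{thm:spin}]
Let $(\rho,T)\in\Omega$. Consider two critical points $\gamma$ and $\gamma'$, of matrix sizes $q,q'\in\{1,2\}$ and of densities $q\rho$ and $q'\rho$. We label them so that their chemical potentials satisfy $\mu\le\mu'$. Let $U(k)$ be the largest eigenvalue of $w*\gamma(k)$ and let $V(k)$ be the smallest eigenvalue of $w*\gamma'(k)$. These functions are in $C_0$ and, by~\eqref{eq:M} and Lemma~\ref{lem:Omega}, they lie between $0$ and $\max(T,\mu)/(d+2)$. Diagonalising~\eqref{eq:EL} at each $k$, we see that
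$$\gamma\le G_\mu(U)\qquad\text{and}\qquad\gamma'\ge G_{\mu'}(V)\ge G_\mu(V).$$
Convolution with $w\ge0$ gives $U\le\cV_\mu(U)$ and $V\ge\cV_\mu(V)$. So $U\le V$ by Proposition~\ref{prop:comparison}, and
$$\frac{\tr\gamma}q\le G_\mu(U)\le G_\mu(V)\le G_{\mu'}(V)\le\frac{\tr\gamma'}{q'}.$$
The two ends have the same integral $(2\pi)^d\rho$, hence all the inequalities are equalities. This means that $\mu=\mu'$, $\gamma=g\,\bbI_q$ and $\gamma'=g\,\bbI_{q'}$, with the same scalar function $g=G_\mu(V)$.

By Lemma~\ref{lem:existence}, minimisers exist and are critical points. The case $q=q'=1$ thus proves Theorem~\ref{thm:nospin}\,(i), and the case $\{q,q'\}=\{1,2\}$ proves Theorem~\ref{thm:spin} at density $2\rho$.
\end{proof}

From now on we fix $(\rho,T)\in\Omega$ and write $g=g_{\rho,T}$, $\mu=\mu(\rho,T)$ and $V=w*g$. Recall that $V=\cV_\mu(V)$ and $0\le V\le\Lambda/(d+2)$.

\begin{proof}[Proof of Theorem~\ref{thm:nospin}\,(ii)]
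The convolution of two non-negative radial non-increasing functions is again of this type: this is clear for characteristic functions of balls, and follows in general by superposition. The iterates $(\cV_\mu)^n(0)$ are therefore radial non-increasing. They increase with $n$ and stay below $V$. By monotone convergence their limit $W\le V$ is a fixed point of $\cV_\mu$, hence is in $C_0$, and Proposition~\ref{prop:comparison} gives $V\le W$. So $V=W$ is radial non-increasing, and $g=f(k^2/2-\mu-V)$ is positive, radial and strictly decreasing.
\end{proof}

\subsection{Non-degeneracy}

The derivative of $\cV_\mu$ at $V$ is the positivity-preserving operator on $L^\infty(\R^d)$ given by
$$Av:=w*(mv),\qquad m:=\frac{g(1-g)}T\in\left(0,\frac1{4T}\right].$$
We control it by letting $\tau\to0$ in Lemma~\ref{lem:dilation}. Using difference quotients spares us from differentiating $V$.

\begin{lemma}[Convergence of the Neumann series]\label{lem:Phi}
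The function $\Phi:=\sum_{n\ge0}A^n1$ is bounded.
\end{lemma}

\begin{proof}
For $0<\tau\le\tau_0$, the bounded function $\phi_\tau:=V_\tau-V$ is positive, since $V$ is radial non-increasing. Define
$$m_\tau:=\frac{G_\mu(V_\tau)-G_\mu(V)}{\phi_\tau},\qquad A_\tau v:=w*(m_\tau v),\qquad\Phi_\tau:=\sum_{n\ge0}A_\tau^n1.$$
As $m_\tau$ is a difference quotient of $-f$, we have $0<m_\tau\le1/(4T)$, and $m_\tau\to m$ pointwise when $\tau\to0$. Inequality~\eqref{eq:dil_V} reads $\Lambda\tau/2+A_\tau\phi_\tau\le\phi_\tau$. Iterating it gives $(\Lambda\tau/2)\Phi_\tau\le\phi_\tau$. In particular $\Phi_\tau$ is bounded and, by~\eqref{eq:dil_G} and~\eqref{eq:exp},
$$\int_{\R^d}m_\tau\Phi_\tau\le\frac2{\Lambda\tau}\int_{\R^d}\big(G_\mu(V_\tau)-g\big)\le\frac{2(\re^{(d+2)\tau}-1)}{\Lambda\tau}\,\|g\|_1\le\frac{3(d+2)}{\Lambda}\,\|g\|_1=:B.$$
Choose $R>0$ with $\int_{|k|<R}w\le2T$. Applying~\eqref{eq:split} to $\Phi_\tau=1+w*(m_\tau\Phi_\tau)$, we get
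$$\|\Phi_\tau\|_\infty\le1+\tfrac12\|\Phi_\tau\|_\infty+w(R)B,$$
that is, $\Phi_\tau\le2+2w(R)B$. By Fatou's lemma, $\Phi$ obeys the same bound.
\end{proof}

With $\theta:=1-1/\|\Phi\|_\infty<1$, we conclude that
\begin{equation}\label{eq:theta}
\Phi\ge1\qquad\text{and}\qquad A\Phi=\Phi-1\le\theta\Phi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nospin}\,(iii)]
We use the Schur test with the positive function $\psi:=m\Phi$, for which $w*\psi\le\theta\psi/m$ by~\eqref{eq:theta}. Let $u$ be in the form domain of $\cL_{\rho,T}$, that is, $\int|u|^2/m<\infty$. Integrating
$$2|u(k)||u(p)|\le|u(k)|^2\frac{\psi(p)}{\psi(k)}+|u(p)|^2\frac{\psi(k)}{\psi(p)}$$
against $w(k-p)$ gives $|\langle u,w*u\rangle|\le\theta\int|u|^2/m$. Therefore
\[
\langle u,\cL_{\rho,T}\,u\rangle\ge(1-\theta)\int_{\R^d}\frac{|u|^2}m\ge4T(1-\theta)\|u\|_2^2.\qedhere
\]
\end{proof}

\subsection{Analyticity and convexity}

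\begin{proof}[Proof of Theorem~\ref{thm:nospin}\,(iv)]
Let $(V,\mu,T)$ vary in a complex neighbourhood of our solution in $L^\infty\times\C^2$, and put $z(k):=(k^2/2-\mu-V(k))/T$. There is $c>0$ such that $\operatorname{Re}z\ge1+ck^2$ outside a fixed ball. After shrinking the neighbourhood, $|\operatorname{Im}z|\le\pi/2$ inside this ball. So $\re^{ck^2}(1+\re^{z})^{-1}$ is uniformly bounded. By Cauchy's estimates at each $k$, the map $(V,\mu,T)\mapsto G_\mu(V)$ is analytic for the norm $\|\re^{ck^2}\cdot\|_\infty$, which dominates that of $L^1\cap L^\infty$.

It follows that $V-\cV_\mu(V)\in L^\infty$ is analytic in $(V,\mu,T)$. Its derivative in $V$ at our solution is $1-A$. This operator is invertible, since $\|A^n\|=\|A^n1\|_\infty\le\theta^n\|\Phi\|_\infty$ by~\eqref{eq:theta}. The implicit function theorem provides a local family of critical points, real-analytic in $(\mu,T)$. Differentiating $V=\cV_\mu(V)$ along this family gives $\partial_\mu V=A(1+\partial_\mu V)$, that is, $1+\partial_\mu V=\Phi$. Hence
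$$\partial_\mu g=m\Phi,\qquad\partial_\mu\rho_g=\frac1{(2\pi)^d}\int_{\R^d}m\Phi>0.$$
We may thus use $(\rho,T)$ as analytic parameters for the family, and $\partial_\rho\mu>0$. Since $\Omega$ is open, the family coincides locally with $g_{\rho,T}$ by~(i).

Finally, $g$ and $\partial_\rho g$ are $O(\re^{-ck^2})$, locally uniformly in $\rho$, and $TS'(g)=k^2/2-\mu-V$ by~\eqref{eq:EL}. We can therefore differentiate under the integral and obtain
\[
\partial_\rho E^\HF_\nospin=\frac1{(2\pi)^d}\int_{\R^d}\left(\frac{k^2}2-V-TS'(g)\right)\partial_\rho g=\frac\mu{(2\pi)^d}\int_{\R^d}\partial_\rho g=\mu.\qedhere
\]
\end{proof}

\begin{remark}[No uniqueness at fixed chemical potential]
The size condition in Proposition~\ref{prop:comparison} is needed for $U$, and not only for $V$. In the 3D Coulomb case, let $\chi_R$ be the characteristic function of the ball of radius $R$. By scaling, $U:=\frac12w*\chi_R\ge cR$ on this ball, for some $c>0$. Taking $R=c$ and $\mu=-c^2/2$ gives $G_\mu(U)\ge\chi_R/2$, so that $U$ is a subsolution for every $T$. Large constants are supersolutions, so the iterates of $U$ increase to a solution whose density is bounded below independently of $T$. For small $T$ the constant $|\mu|/2$ is a supersolution too, and the iterates of $0$ give a second solution, with an exponentially small density $\rho$, for which $(\rho,T)\in\Omega$. The equality of the minimal and maximal solutions at fixed $\mu$, invoked in the proof of~\cite[Corollary~23]{GonLew-19}, thus fails at such points. This is why we have compared solutions of equal density per spin component.
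\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:existence}}\label{app:existence}

We use the Gibbs variational principle: for a hermitian matrix $H$, the function $X\mapsto\tr(HX-TS(X))$ is convex on $\{0\le X\le1\}$, and its minimum $-T\tr\log(1+\re^{-H/T})$ is attained only at $X=f(H)$. Write $(2\pi)^d\cE^\HF(\gamma,T)=\cF(\gamma)-\frac12D(\gamma,\gamma)$, where
$$\cF(\gamma):=\int_{\R^d}\tr\left(\frac{k^2}2\gamma-TS(\gamma)\right),\qquad D(\gamma,\gamma'):=\int_{\R^d}\tr\big(\gamma\,(w*\gamma')\big).$$
The choice $H=k^2/4$ shows that the integrand of $\cF$ is at least $\frac{k^2}4\tr\gamma-qT\re^{-k^2/(4T)}$. By Fatou's lemma and convexity, $\cF$ is then weakly lower semi-continuous in $L^2$. The form $D$ is symmetric, and it is bounded on the states of density $\rho$ by~\eqref{eq:M}.

A minimising sequence $\gamma_n$ thus has bounded kinetic energy, so that $\int_{|k|>R}\tr\gamma_n=O(R^{-2})$ uniformly in $n$. It is bounded in $L^1\cap L^\infty$, hence a subsequence converges to a state $\gamma$, weakly in every $L^p$ with $1<p<\infty$. The tail bound gives $\rho_\gamma=\rho$. Since $w\in L^{p_1}+L^{p_2}$, the uniformly bounded functions $w*(\gamma_n-\gamma)$ tend to $0$ pointwise. Dominated convergence on balls and the tail bound yield
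$$D(\gamma_n,\gamma_n)-D(\gamma,\gamma)=D(\gamma_n+\gamma,\gamma_n-\gamma)\to0.$$
So $\gamma$ is a minimiser.

Let now $\gamma$ be any minimiser. As $w*\gamma$ is bounded, there is $\mu\in\R$ such that $\gamma':=f(H)$ has density $\rho$, where $H:=k^2/2-\mu-w*\gamma$. We compare $\gamma$ with $\gamma+t(\gamma'-\gamma)$, use the convexity of $\cF$ and let $t\to0^+$. This gives
$$0\le\cF(\gamma')-\cF(\gamma)-D(\gamma'-\gamma,\gamma)=\int_{\R^d}\Big\{\tr\big(H\gamma'-TS(\gamma')\big)-\tr\big(H\gamma-TS(\gamma)\big)\Big\}.$$
By the Gibbs principle, the integrand is negative wherever $\gamma\ne\gamma'$. Hence $\gamma=\gamma'$ almost everywhere, which is~\eqref{eq:EL}.\qed

\end{document}
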